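\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lip}{\mathrm{Lip}_1}

\title{A metric characterization of complete eikonal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric space is called eikonal if every Dirichlet problem for the local slope, with compatible continuous data, has a continuous pointwise solution. We characterize the eikonal spaces among all complete metric spaces, with no compactness assumption. The criterion rests on a local metric invariant, which equals the largest factor by which the slope of a value function can exceed the prescribed one. For compact spaces, Salas, Tapia-Garc\'ia and Venegas stated that it suffices to solve the equations with slope one and zero boundary values. We disprove this statement with a compact subset of the plane, which also answers their question on singletons in the negative. We then prove a correct reduction: singletons do suffice once the prescribed slope may vary in an arbitrarily short interval.
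\end{abstract}

\section{Introduction}\label{sec:intro}

The eikonal equation $|Du|=\ell$ is a basic model in the viscosity theory of Hamilton--Jacobi equations \cite{CL}. Since it involves only the norm of the gradient, it can be posed in metric spaces. Notions of viscosity solution in that setting are due to Ambrosio and Feng \cite{AF}, Gangbo and \'Swi\k{e}ch \cite{GS}, and Giga, Hamamuki and Nakayasu \cite{GHN}.

Another approach uses the \emph{local slope} of De Giorgi, Marino and Tosques,
\[
s[u](x):=\limsup_{y\to x}\frac{(u(x)-u(y))^+}{d(x,y)},
\]
taken to be $0$ at isolated points. Given an open subset $\Omega$ of a metric space $(X,d)$, a \emph{solution} of the slope eikonal equation is a continuous function $u:\overline\Omega\to\R$ such that
\begin{equation}\label{eq:E}
\begin{cases}
s[u](x)=\ell(x),&\text{for all }x\in\Omega,\\
u(x)=g(x),&\text{for all }x\in\partial\Omega.
\end{cases}
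\end{equation}
Liu, Shanmugalingam and Zhou \cite{LSZ} showed that, in complete length spaces, this notion agrees with the viscosity notions under mild regularity assumptions. Stability and Perron's method in length spaces were recently developed by Liu and Wiranata \cite{LW}.

Outside length spaces, solutions may fail to exist. This led Salas, Tapia-Garc\'ia and Venegas \cite{STV} to the following notion. Call the data $(\Omega,\ell,g)$ \emph{admissible} if $\Omega\subsetneq X$ is nonempty and open, $\ell:\Omega\to\R$ and $g:\partial\Omega\to\R$ are bounded and continuous, $\inf\ell>0$, and
\begin{equation}\tag{CC}\label{CC}
|g(\gamma(0))-g(\gamma(T))|\le\int_0^T\ell(\gamma(t))\,dt
\end{equation}
for every $1$-Lipschitz curve $\gamma:[0,T]\to X$ with endpoints in $\partial\Omega$ and $\gamma((0,T))\subset\Omega$. The space is \emph{eikonal} if \eqref{eq:E} has a solution for all admissible data. A special case of \eqref{eq:E}, for a nonempty closed set $K$, is
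\begin{equation}\label{eq:K}
s[u]=\ell\ \text{ on }X\setminus K,\qquad u=0\ \text{ on }K.
\end{equation}
The space has the \emph{$E_{1,0}$-property} if \eqref{eq:K} with $\ell\equiv1$ has a solution for every such $K$.

The main result of \cite{STV} (Theorem~1.3 there) asserts that every compact space with the $E_{1,0}$-property is eikonal. Question~1 of that paper asks whether it is even enough to test singletons $K$, and the classification of noncompact eikonal spaces is left open. We show that the asserted theorem is false, replace it by a correct one, and carry out the classification for all complete spaces.

\subsection{A planar counterexample}

Let $h_1=1/20$ and $h_{n+1}=h_n^5$. In the Euclidean plane, consider the points
\[
o=(0,0),\qquad q_n=(h_n,0),\qquad p_n=(h_n^5,h_n^5),\qquad m_n=(h_n/2,h_n^3).
\]
Let $\Gamma_n$ be the polygonal arc with consecutive vertices $q_{n+1},p_n,m_n,q_n$. We endow the compact set
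\[
Z:=[o,q_1]\cup\bigcup_{n\ge1}\Gamma_n
\]
with the Euclidean distance. Thus $Z$ is a segment with a sequence of flat detours, each of which begins with a short vertical step.

\begin{proposition}\label{prop:Z}
The space $Z$ has the $E_{1,0}$-property. However, \eqref{eq:K} has no solution for $K=\{q_1\}$ and $\ell(a,b)=1-b$.
\end{proposition}

\begin{proof}
Write $d_I$ for the intrinsic distance of $Z$. Near a point $y\ne o$, the set $Z$ is a finite union of segments issuing from $y$, so $d_I(y,\cdot)=|y-\cdot|$ near $y$. The sets $Z_N:=[o,q_N]\cup\bigcup_{n\ge N}\Gamma_n$ are neighborhoods of $o$ whose total length tends to $0$. Hence $d_I$ is continuous.

Let $K$ be nonempty and closed, and set $u=d_I(\cdot,K)$. Following a shortest curve to $K$ shows that $s[u]\ge1$ on $Z\setminus K$. By the previous paragraph, equality holds at every point other than $o$. If $o\notin K$, choose $N$ with $Z_N\cap K=\emptyset$. Curves can leave $Z_N$ only through $q_N$, so for $y\in Z_N$,
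\[
u(o)-u(y)=|q_N|-d_I(y,q_N)\le|q_N|-|y-q_N|\le|y|.
\]
Thus $s[u](o)=1$, and $Z$ has the $E_{1,0}$-property.

Now take $K=\{q_1\}$ and $\ell(a,b)=1-b$. Call the integral of $\ell$ along a curve its cost. The only possible solution is the least cost $V(y)$ of a curve from $y$ to $q_1$; see \cite[Lemma~3.1]{STV}, or Proposition~\ref{prop:rep} below for an independent proof.

Write $h=h_n$. The first side of $\Gamma_n$ has length $h^5$. Each of the other two has length at most $(h^2/4+h^6)^{1/2}\le h/2+h^5$. The last side has length at least $h/2$, and the mean of $\ell$ on it is $1-h^3/2$. Since $h<1/16$, the cost of $\Gamma_n$ is at most
\[
h+3h^5-\tfrac14h^4<h-h^5,
\]
and $h-h^5$ is the cost of $[q_{n+1},q_n]$. A curve from $o$ to $q_1$ traverses, for every $n$, either $\Gamma_n$ or $[q_{n+1},q_n]$. The curve that takes all the detours is therefore optimal. Its portion from $o$ to $p_n$ has length at least $2h_n^5$ and height at most $h_n^5$. Consequently,
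\[
\frac{V(o)-V(p_n)}{|p_n|}\ge\frac{2h_n^5(1-h_n^5)}{\sqrt2\,h_n^5}\longrightarrow\sqrt2 .
\]
So $s[V](o)\ge\sqrt2>1=\ell(o)$, and $V$ is not a solution.
\end{proof}

This disproves \cite[Theorem~1.3 and Corollary~1.4]{STV} and answers Question~1 of that paper in the negative. Remark~\ref{rem:gap} locates the gap in the proof given there.

\subsection{Problem formulation and main results}

Shortest curves never use the detours of $Z$, but a small change of $\ell$ makes the detours optimal. A correct criterion must therefore account for curves that are only asymptotically shortest.

\begin{definition}\label{def:escape}
Let $x\in X$ and $\lambda>0$. A \emph{$\lambda$-escape} at $x$ is a sequence of $1$-Lipschitz curves $\gamma_n:[0,r]\to X$, with a common $r>0$, whose initial points $x_n=\gamma_n(0)$ satisfy $x_n\ne x$, $x_n\to x$ and
\begin{equation}\label{eq:escape}
\liminf_{t\to0^+}\ \inf_{n}\ \frac{d_I(x,\gamma_n(t))-\lambda\,d(x,x_n)}{t}\ge1 .
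\end{equation}
The \emph{escape ratio} $\kappa(x)\in[0,+\infty]$ is the supremum of the numbers $\lambda$ for which a $\lambda$-escape at $x$ exists.
\end{definition}

In other words, each curve starts at intrinsic distance at least $\lambda\,d(x,x_n)$ from $x$, and moves away at unit speed up to an error $o(t)$ that is uniform in $n$.

We say that $d_I$ is \emph{continuous} if it is finite and induces the topology of $d$. All spaces are assumed to have at least two points. Our main result is the following.

\begin{theorem}\label{thm:main}
A complete connected metric space is eikonal if and only if $d_I$ is continuous and $\kappa(x)\le1$ for every $x$. In that case, for all admissible data, \eqref{eq:E} has exactly one solution that is bounded from below.
\end{theorem}

No rectifiable curves are assumed to exist in the ``only if'' part. Disconnected spaces are classified in Proposition~\ref{prop:disc}.

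Theorem~\ref{thm:main} comes from an exact formula for the slope of the \emph{value function} $V$ of admissible data. This function equals $g$ on $\partial\Omega$, and for $x\in\Omega$ it is given by
\begin{equation}\label{eq:V}
V(x):=\inf_\gamma\left\{\int_0^T\ell(\gamma(t))\,dt+g(\gamma(T))\right\}.
\end{equation}
The infimum runs over the \emph{exit curves} from $x$, that is, the $1$-Lipschitz curves $\gamma:[0,T]\to X$ with $\gamma(0)=x$, $\gamma([0,T))\subset\Omega$ and $\gamma(T)\in\partial\Omega$.

\begin{theorem}\label{thm:sharp}
Let $X$ be complete with $d_I$ continuous. Then, for every $x\in X$,
\[
\kappa(x)=\sup\left\{\frac{s[V](x)}{\ell(x)}\ :\ (\Omega,\ell,g)\text{ admissible},\ x\in\Omega\right\}.
\]
For any $\varepsilon\in(0,1)$, the supremum is unchanged if one only considers the problems \eqref{eq:K} with $\ell:X\to[1-\varepsilon,1]$ continuous and $K$ closed, discrete and at most countable. If $X$ is locally compact, singletons $K$ suffice.
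\end{theorem}

For compact spaces we obtain the following substitute for \cite[Theorem~1.3]{STV}. By Proposition~\ref{prop:Z}, it fails for $\varepsilon=0$, even if all closed sets $K$ are tested.

\begin{corollary}\label{cor:compact}
Let $X$ be compact and let $\varepsilon\in(0,1)$. Then $X$ is eikonal if and only if \eqref{eq:K} has a solution for every singleton $K$ and every continuous $\ell:X\to[1-\varepsilon,1]$.
\end{corollary}

\paragraph{Outline of the paper:} Section~\ref{sec:pre} collects standard tools. Section~\ref{sec:rep} shows that solvability forces the existence of curves, even without compactness. Section~\ref{sec:ex} separates the eikonal property from related conditions. The main results are proved in Section~\ref{sec:proof}. Section~\ref{sec:comp} compares solutions for $d$ and for $d_I$, and treats disconnected spaces.

\section{Preliminaries}\label{sec:pre}

We write $\C$ and $\C_b$ for the continuous and the bounded continuous real functions, and $\Lip([0,T],X)$ for the $1$-Lipschitz curves. The intrinsic distance $d_I(x,y)\in[0,+\infty]$ is the infimum of the lengths of the curves joining $x$ and $y$. Its open balls and its slope are denoted by $B_I$ and $s_I$. Since $d\le d_I$, we have $s_I[u]\le s[u]$. The two distances have the same $1$-Lipschitz curves. If $X$ is complete and $d_I$ is continuous, then $(X,d_I)$ is complete.

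The three lemmas below are essentially known; see \cite{GHN,LSZ} and \cite[Lemma~5.3]{STV}. We include proofs under the exact hypotheses that we need.

\begin{lemma}\label{lem:curve}
Let $\Omega$ be open, $u\in\C(\overline\Omega)$ and $h\in\C_b(\Omega)$, with $s_I[u]\le h$ on $\Omega$. If $\gamma\in\Lip([0,T],X)$ and $\gamma((0,T))\subset\Omega$, then
\[
|u(\gamma(0))-u(\gamma(T))|\le\int_0^Th(\gamma(t))\,dt.
\]
In particular, if $B_I(x,r)\subset\Omega$ and $h\le c$ on this ball, then $|u-u(x)|\le c\,d_I(x,\cdot)$ on it.
\end{lemma}

\begin{proof}
The continuous function $t\mapsto u(\gamma(t))+\int_0^th\circ\gamma$ has nonnegative lower right Dini derivative on $(0,T)$, so it is nondecreasing. The same applies to the reversed curve. For the last claim, use almost shortest curves from $x$.
\end{proof}

We use Ekeland's principle \cite{Ek} in the following form. Let $w$ be continuous and bounded from below on a complete space. Then, for every point $z$ and every $\eta>0$, there is $p$ with $w(p)\le w(z)$ and $w(p)\le w+\eta\,d(p,\cdot)$. In particular, $s[w](p)\le\eta$.

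\begin{lemma}[Comparison]\label{lem:comp}
Let $X$ be complete, $\Omega$ open, and $u,v\in\C(\overline\Omega)$ with $u$ bounded from below. Suppose that $s[v]\le\ell\le s[u]$ on $\Omega$ for some $\ell:\Omega\to\R$ with $\inf\ell>0$. If $v\le u$ on $\partial\Omega$, then $v\le u$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $z\in\Omega$ and $\theta\in(0,1)$. Apply Ekeland's principle on $\overline\Omega$ to $w=u-\theta\min\{v,v(z)\}$, with $\eta<(1-\theta)\inf\ell$. The resulting point $p$ is not in $\Omega$, since otherwise $\ell(p)\le s[u](p)\le\eta+\theta\ell(p)$. Hence
\[
u(z)-\theta v(z)\ge w(p)\ge(1-\theta)u(p)\ge(1-\theta)\inf u.
\]
Let $\theta\to1$.
\end{proof}

\begin{lemma}\label{lem:V}
Suppose that $d_I$ is continuous and that $(\Omega,\ell,g)$ is admissible. Then $V\in\C(\overline\Omega)$, $V$ is bounded from below, and $s_I[V]=\ell$ on $\Omega$. If $X$ is complete, $V$ is the only extension of $g$ with these properties.
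\end{lemma}

\begin{proof}
Exit curves exist because $d_I$ is finite, so $\inf g\le V<+\infty$. Concatenating curves gives $|V(y)-V(x)|\le d_I(x,y)\sup_B\ell$ whenever $y\in B=B_I(x,r)\subset\Omega$. Thus $V$ is continuous on $\Omega$ and $s_I[V]\le\ell$. For small $t>0$, take an exit curve $\gamma$ from $x$ that is optimal up to $t^2$. Then
\[
V(x)-V(\gamma(t))\ge\int_0^t\ell\circ\gamma-t^2=\ell(x)t+o(t),\qquad d_I(x,\gamma(t))\le t.
\]
Hence $s_I[V](x)\ge\ell(x)$.

Let $y_n\in\Omega$ converge to $x\in\partial\Omega$. Join $y_n$ to $x$ by a curve of length $L_n\to0$, and stop it at its first point $z_n\in\partial\Omega$. This gives $V(y_n)\le g(z_n)+L_n\sup\ell$. The reverse of the stopped curve, followed by any exit curve from $y_n$, is allowed in \eqref{CC}. This gives $g(z_n)\le V(y_n)+L_n\sup\ell$. As $z_n\to x$, we get $V(y_n)\to g(x)$.

Uniqueness follows from Lemma~\ref{lem:comp} applied in $(X,d_I)$.
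\end{proof}

\begin{remark}\label{rem:local}
Let $X$ be complete with $d_I$ continuous. Suppose that, near $x$, the function $u$ is continuous and $s_I[u]$ is finite, positive and continuous. Let $U=B_I(x,r)$ with $r$ small. By Lemma~\ref{lem:curve}, $u$ is bounded on $\overline U$ and the data $(U,s_I[u],u|_{\partial U})$ are admissible. By Lemma~\ref{lem:V}, their value function is $u$.
\end{remark}

\section{Representation formula in complete spaces}\label{sec:rep}

In a compact space, the representation of solutions by \eqref{eq:V} was obtained in \cite[Lemma~3.1]{STV} from the descent curves of \cite{DIL}. Without compactness, a solution need not have such a representation \cite[Example~3.7]{STV}. We show that in an eikonal space the missing curves are supplied by \eqref{CC}. If there were no short curve to the boundary, a large boundary value would be admissible, and the corresponding solution would violate comparison.

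\begin{lemma}\label{lem:descent}
Let $X$ be either compact, or complete and eikonal. Let $\Omega\subsetneq X$ be open. Suppose that $u\in\C(\overline\Omega)$ is bounded from below, $u\ge0$ on $\partial\Omega$, and $s[u]\ge1$ on $\Omega$. Then $d_I(\cdot,X\setminus\Omega)\le u$ on $\Omega$.
\end{lemma}

\begin{proof}
Put $K=X\setminus\Omega$. Comparison with the zero function gives $u\ge0$. Suppose that $u(z)<M<d_I(z,K)$ for some $z\in\Omega$ and $M\in\R$. To contradict Lemma~\ref{lem:comp}, it suffices to find $v\in\C(\overline\Omega)$ with $v=0$ on $\partial\Omega$, $s[v]\le1$ on $\Omega$, and $v(z)>u(z)$.

Assume first that $X$ is eikonal. The point $z$ is not isolated, since $s[u](z)\ge1$. So $\Omega\setminus\{z\}$ is nonempty, with boundary $\partial\Omega\cup\{z\}$. Set $g=0$ on $\partial\Omega$ and $g(z)=M$. The data $(\Omega\setminus\{z\},1,g)$ are admissible because $M<d_I(z,K)$. Let $w$ be a solution, and let $u(z)<M'<M$. The function $v=\min\{w,M'\}$ is constant near $z$, and it has the required properties.

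Assume now that $X$ is compact. We use a discrete approximation by chains, as in \cite{LT}. A $\delta$-chain is a finite sequence $(y_i)$ with $d(y_i,y_{i+1})\le\delta$, and its length is $\sum_id(y_i,y_{i+1})$. Let $v_\delta(y)$ be the smaller of $M$ and the infimum of the lengths of the $\delta$-chains from $y$ to $K$. This function is locally $1$-Lipschitz and vanishes on $K$. We are done if $v_\delta(z)=M$ for some $\delta>0$.

Otherwise, for each $\delta$ there is a $\delta$-chain $(y_i)$ from $z$ to $K$ of length less than $M$. For $t\in[0,M]$, put $c_\delta(t)=y_i$, where $i$ is the largest index with $\sum_{j<i}d(y_j,y_{j+1})\le t$. Then
\[
c_\delta(0)=z,\qquad c_\delta(M)\in K,\qquad d(c_\delta(t),c_\delta(t'))\le|t-t'|+\delta.
\]
A cluster point of $(c_\delta)$ in the compact space $X^{[0,M]}$, as $\delta\to0$, is a $1$-Lipschitz curve from $z$ to $K$. This contradicts $M<d_I(z,K)$.
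\end{proof}

\begin{proposition}\label{prop:rep}
Let $X$ be either compact, or complete and eikonal. Suppose that, on some open set, $u$ is continuous and $s[u]$ is finite, positive and continuous. Then $s_I[u]=s[u]$ on that set. In particular, if $d_I$ is continuous and the data are admissible, every solution of \eqref{eq:E} that is bounded from below equals $V$.
\end{proposition}

\begin{proof}
Fix $x$ in the open set and $0<c<s[u](x)$. Choose an open ball $B=B(x,r)\ne X$, with closure in that set, on which $s[u]\ge c$. For $t>0$, let
\[
\Omega_t:=\{y\in B: u(y)>u(x)-ct\}.
\]
Lemma~\ref{lem:descent}, applied to $t+(u-u(x))/c$ on $\Omega_t$, gives a point $y\notin\Omega_t$ with $d_I(x,y)\le t+t^2$. For small $t$ we have $y\in B$, and so $u(x)-u(y)\ge ct$. Hence $s_I[u](x)\ge c$, which proves the first claim. The second follows from Lemma~\ref{lem:V}.
\end{proof}

The definition of an eikonal space allows solutions that are unbounded from below. For this reason the next proof solves two equations: the first provides a domain on which every solution of the second is bounded.

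\begin{proposition}\label{prop:cont}
In a complete eikonal space, $d_I(y,x)\to0$ whenever $y\to x$. Consequently, the connected components are open and rectifiably connected, and $d_I$ is continuous on each of them.
\end{proposition}

\begin{proof}
No point $x$ is isolated, since otherwise \eqref{eq:E} would have no solution on $\Omega=\{x\}$. Let $u_0$ solve \eqref{eq:K} with $K=\{x\}$ and $\ell\equiv1$. Set $U=\{|u_0|<1\}$ and $\Omega=U\setminus\{x\}$. Lemma~\ref{lem:descent}, applied to $u_0+1$, gives $d_I(\cdot,X\setminus\Omega)\le2$ on $\Omega$.

Let $u_1$ be a solution for the data $(\Omega,1,0)$. By Lemma~\ref{lem:curve}, $|u_1|\le2$. So Lemma~\ref{lem:descent} applies to $u_1$ and gives
\[
\min\{d_I(y,x),\,d_I(y,X\setminus U)\}\le u_1(y),\qquad\text{for all }y\in\Omega.
\]
As $y\to x$, the right-hand side tends to $0$, while $d_I(y,X\setminus U)\ge d(y,X\setminus U)$ stays bounded away from $0$. Hence $d_I(y,x)\to0$. The classes of the relation $d_I<+\infty$ are therefore open and connected, so they are the connected components.
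\end{proof}

\section{Examples and counterexamples}\label{sec:ex}

The results of this section are not used in the proofs of the main theorems. For a compact space with $d_I$ continuous, consider the following conditions:
\begin{enumerate}
\item[(a)] $d_I(x,y)/d(x,y)\to1$ as $y\to x$, for every $x$;
\item[(b)] $X$ is eikonal;
\item[(c)] $X$ has the $E_{1,0}$-property;
\item[(d)] $s[d_I(\cdot,y)]=1$ on $X\setminus\{y\}$, for every $y$.
\end{enumerate}
Each implies the next, by Lemma~\ref{lem:V} and Proposition~\ref{prop:rep}. None of these implications can be reversed. Proposition~\ref{prop:Z} separates (b) from (c), and we now treat the other two cases.

\begin{example}[(b) does not imply (a)]
We take the space of \cite[Example~4.2]{STV}, whose verification there relies on the theorem disproved above. It is the union in $\ell^1(\N)$ of the polygonal arcs $P_n$ with consecutive vertices
\[
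0,\qquad \frac{e_{2n}}{2n^2}+\frac{e_{2n+1}}{n},\qquad \frac{e_{2n}}{n^2}.
\]
The length of $P_n$ is $n^{-2}+2n^{-1}$. So the space is compact, $d_I$ is continuous, and (a) fails at $0$.

Letting $t\to0$ in \eqref{eq:escape} shows that every $\lambda$-escape satisfies $d_I(x,x_n)\ge\lambda\,d(x,x_n)$. If $x\ne0$, then $d_I(x,\cdot)=d(x,\cdot)$ near $x$, so $\kappa(x)\le1$. An escape at $0$ satisfies $d_I(0,\gamma_n(t))>t/2$ on a common interval $[0,\tau]$. On this interval, each $\gamma_n$ stays in a single arc of length greater than $\tau/2$. There are finitely many such arcs, and on them $d_I(0,\cdot)=d(0,\cdot)$ near $0$. Thus $\kappa(0)\le1$, and the space is eikonal by Theorem~\ref{thm:main}.\hfill$\Diamond$
\end{example}

\begin{example}[(d) does not imply (c)]
In $\ell^\infty(\N)$, let $\mathbf 1=(1,1,\dots)$ and $x_n=e_n/n$. Consider the compact convex set
\[
X=\{t\mathbf 1+\xi:\ 0\le t\le1,\ 0\le\xi_n\le1/n\text{ for all }n\}.
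\]
The function $\phi(p)=\min\{\|p\|,\ \inf_n(\frac12\|x_n\|+\|p-x_n\|)\}$ is $1$-Lipschitz and satisfies $\frac12\|p\|\le\phi(p)\le\|p\|$. It follows that
\[
d(p,q):=\min\{\|p-q\|,\ \phi(p)+\phi(q)\}
\]
is a distance, with $\frac12\|p-q\|\le d(p,q)\le\|p-q\|$ and $d(0,\cdot)=\phi$. It agrees with the norm distance near every nonzero point. So curves avoiding $0$ have their norm length, and a curve from $p$ to $q$ through $0$ has length at least $\|p\|+\|q\|$. Hence $d_I(p,q)=\|p-q\|$.

To check (d), it is enough to show that $u=\|\cdot-y\|$ satisfies $s[u](0)\le1$ for $y\ne0$. If $u(x_n)<u(0)$, then $\sup_{k\ne n}|y_k|<\|y\|$, which can happen for at most one $n$. For all other $n$ we have $u(0)-u(p)\le\|p-x_n\|$. Also, $u(0)-u(p)\le\|p\|$. Omitting one index does not change $\phi$ near $0$, so $u(0)-u(p)\le d(0,p)$ there.

On the other hand, $K=\{p\in X:\|p\|\ge1\}$ contains $(1-\frac1n)\mathbf 1+x_n$. Therefore
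\[
d_I(0,K)-d_I(x_n,K)\ge\tfrac1n\ge2\,d(0,x_n).
\]
By Proposition~\ref{prop:rep}, (c) fails.\hfill$\Diamond$
\end{example}

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem~1.3]{STV} relies on \cite[Proposition~5.5]{STV}, which states that the $E_{1,0}$-property passes from $X$ to $X\times[0,1]$ with the sum distance. In the proof of that proposition, the equation $s[W]=1$ is used at a point $\bar x$ that may belong to the set $S$ on which $W$ is prescribed. The proposition fails for $Z$. Indeed, the intrinsic distance from $(y,0)$ to the closed set $\{(z,t):d_I(o,z)+t\ge1\}$ is $1-d_I(o,y)$. Testing with the points $(p_n,0)$ shows that this distance function has slope at least $\sqrt2$ at $(o,0)$.
\end{remark}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proof}

We first show that almost optimal curves for a value function form an escape. The converse is harder. Given an escape, we need a single continuous $\ell$ that favors infinitely many of its curves, although they may cross or accumulate in an arbitrary way. We obtain $\ell$ in the form $H(\cdot,v)$, where $v$ solves a penalized obstacle problem $s_I[v]=H(\cdot,v)$. The continuity of $\ell$ is then automatic.

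\begin{proposition}\label{prop:upper}
If $d_I$ is continuous and $(\Omega,\ell,g)$ is admissible, then $s[V](x)\le\kappa(x)\ell(x)$ for every $x\in\Omega$.
\end{proposition}

\begin{proof}
After scaling the data, we may assume $\ell(x)=1$. Let $0<\lambda<\mu<s[V](x)$ and $r=\frac12d(x,X\setminus\Omega)$. Choose $x_n\to x$ with $0<d_n:=d(x,x_n)<r$ and $V(x_n)<V(x)-\mu d_n$. Take exit curves $\gamma_n$ from $x_n$ for which the quantity in \eqref{eq:V} is less than $V(x)-\mu d_n$. They stay in $\Omega$ during $[0,r]$, and
\[
V(x)-V(\gamma_n(t))\ge\mu d_n+\int_0^t\ell\circ\gamma_n,\qquad\text{for all }t\in[0,r].
\]
Let $\eta\in(0,1)$ satisfy $\mu/(1+\eta)>\lambda$. Choose $\delta\in(0,r)$ with $|\ell-1|\le\eta$ on $B_I(x,2\delta)$. All but finitely many $x_n$ lie in $B_I(x,\delta)$. For those $n$, Lemma~\ref{lem:curve} gives
\begin{equation}\label{eq:up}
d_I(x,\gamma_n(t))\ge\frac{\mu}{1+\eta}\,d_n+\frac{1-\eta}{1+\eta}\,t,\qquad\text{for all }t\in[0,\delta].
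\end{equation}
Using \eqref{eq:up} at $t=0$ for one value of $\eta$, we discard finitely many curves so that $d_I(x,x_n)>\lambda d_n$ for all $n$. Then, for each fixed $n$, the quotient in \eqref{eq:escape} tends to $+\infty$ as $t\to0^+$. So for every $\eta$, the finitely many indices not covered by \eqref{eq:up} cause no loss, and the lower limit in \eqref{eq:escape} is at least $(1-\eta)/(1+\eta)$. Letting $\eta\to0$ shows that $(\gamma_n)$ is a $\lambda$-escape.
\end{proof}

The next lemma is a form of Perron's method \cite{Is}; see \cite{GS,LW} for metric versions. We give the proof for the class of functions needed here.

\begin{lemma}\label{lem:perron}
Suppose that $d_I$ is continuous. Let $K$ be nonempty and closed, and let $H:X\times\R\to(0,1]$ be continuous. Set
\[
\mathcal S:=\{w\in\C(X):\ w=0\text{ on }K,\ \ s_I[w]\le H(\cdot,w)\text{ on }X\}.
\]
Then $v:=\sup\mathcal S$ is nonnegative, is $1$-Lipschitz for $d_I$, belongs to $\mathcal S$, and satisfies $s_I[v]=H(\cdot,v)$ on $X\setminus K$.
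\end{lemma}

\begin{proof}
We have $0\in\mathcal S$, and all members of $\mathcal S$ are $1$-Lipschitz for $d_I$ by Lemma~\ref{lem:curve}. So $v$ is finite, nonnegative, $1$-Lipschitz for $d_I$, and zero on $K$.

Fix $y\in X$ and $c>H(y,v(y))$. Choose $\delta>0$ such that $H(z,a)\le c$ whenever $z\in B:=B_I(y,\delta)$ and $|a-v(y)|<2\delta$. If $w\in\mathcal S$ and $w(y)>v(y)-\delta$, then $s_I[w]\le c$ on $B$. Hence $w(y)\le v(z)+c\,d_I(y,z)$ for $z\in B$. Taking the supremum over such $w$ gives $s_I[v](y)\le c$. Thus $v\in\mathcal S$.

Suppose now that $y\notin K$ and $s_I[v](y)<c<c'<H(y,v(y))$. Choose a ball $B=B_I(y,\delta)$, disjoint from $K$, such that
\[
v(z)\ge v(y)-c\,d_I(y,z)\quad\text{and}\quad H(z,a)\ge c'
\]
whenever $z\in B$ and $|a-v(y)|\le\delta$. The function
\[
b:=v(y)+(c'-c)\tfrac\delta2-c'd_I(y,\cdot)
\]
satisfies $|b-v(y)|\le\delta$ on $B$, and $b\le v$ on $B\setminus B_I(y,\delta/2)$. Define $w=\max\{v,b\}$ on $B$ and $w=v$ elsewhere. Then $w$ is continuous and $w\ge v$. At points where $w=v$, we have $s_I[w]\le s_I[v]\le H(\cdot,w)$. At all other points, $s_I[w]\le c'\le H(\cdot,w)$. So $w\in\mathcal S$ and $w(y)>v(y)$, a contradiction.
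\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ be complete with $d_I$ continuous, and let $\varepsilon\in(0,1)$. Suppose that there is a $\lambda$-escape at $x$. Then there are a nonempty, closed, discrete and at most countable set $K\not\ni x$, and a continuous $\ell:X\to[1-\varepsilon,1]$ with $\ell(x)=1$, such that the value function of \eqref{eq:K} satisfies $s[V](x)\ge\lambda$. If $X$ is locally compact, $K$ can be chosen to be a singleton.
\end{proposition}

\begin{proof}
Let $(\gamma_n)$ be the escape. Write $x_n=\gamma_n(0)$, $d_n=d(x,x_n)$ and $\rho=d_I(x,\cdot)$.

\medskip\noindent\emph{Step 1: a modulus.}
By \eqref{eq:escape}, there are $\tau>0$ and a continuous nondecreasing function $\beta:[0,\infty)\to[0,\infty)$, with $\beta(0)=0$, such that
\begin{equation}\label{eq:beta}
\rho(\gamma_n(t))\ge\lambda d_n+t-t\beta(t),\qquad\text{for all }n\text{ and }t\in[0,\tau].
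\end{equation}
Decrease $\tau$ so that $2\beta(\tau)+4\tau\le\varepsilon$. Then $\rho(\gamma_n(t))>t/2$ on $[0,\tau]$. Set $\omega(t):=\min\{\varepsilon,\,2\beta(4t)+16t\}$. Keeping only the integral over $[t/2,t]$, we obtain
\begin{equation}\label{eq:gain}
\int_0^t\omega(\rho(\gamma_n(\sigma)))\,d\sigma\ge\frac t2\,\omega\Big(\frac t4\Big)=t\beta(t)+2t^2,\qquad\text{for all }t\in[0,\tau].
\end{equation}

\medskip\noindent\emph{Step 2: the set $K$.}
Fix $R\in(0,\tau/2]$. If $X$ is locally compact, take $R$ so small that $\{\rho\le R\}$ is compact. After discarding finitely many curves, $\rho(x_n)<R$ for all $n$. So there are $T_n\in(0,\tau]$ such that $z_n:=\gamma_n(T_n)$ satisfies $\rho(z_n)=R$.

If $(z_n)$ has a convergent subsequence, we pass to it and set $K=\{\lim_nz_n\}$. This always happens in the locally compact case. Otherwise, we set $K=\{z_n:n\in\N\}$, which is closed and discrete. In both cases, the continuity of $d_I$ gives
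\begin{equation}\label{eq:target}
\rho=R\text{ on }K,\qquad d_I(z_n,K)\to0,\qquad\inf_nd(x,z_n)>0.
\end{equation}

\medskip\noindent\emph{Step 3: the function $\ell$.}
Let $f:=R-\rho$. Define $H(x,a):=1$ for all $a\in\R$, and for $y\ne x$,
\[
H(y,a):=1-\min\left\{\omega(\rho(y)),\ \frac{(a-f(y))^+}{d(x,y)^2}\right\}.
\]
We have $1-\omega(\rho(y))\le H(y,a)\le1$. Hence $H$ takes values in $[1-\varepsilon,1]$ and is continuous, also at the points $(x,a)$.

Let $v$ be given by Lemma~\ref{lem:perron}, and set $\ell:=H(\cdot,v)$. Then $\ell$ is continuous and $\ell(x)=1$. By the uniqueness part of Lemma~\ref{lem:V}, $v$ is the value function of \eqref{eq:K}. Moreover, $H(\cdot,f)\equiv1$ and $f=0$ on $K$, so $f\in\mathcal S$. In particular,
\begin{equation}\label{eq:vx}
v(x)\ge f(x)=R.
\end{equation}

\medskip\noindent\emph{Step 4: the slope at $x$.}
Consider the closed set
\[
A:=\{y\in X: v(y)\le f(y)+d(x,y)^2\}.
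\]
Outside $A$ we have $\ell=1-\omega\circ\rho$. Since $f(z_n)=0$ and $v(z_n)\le d_I(z_n,K)$, \eqref{eq:target} shows that $z_n\in A$ for large $n$. For such $n$, let $t\in[0,T_n]$ be the first time at which $\gamma_n(t)\in A$. Lemma~\ref{lem:curve} and \eqref{eq:gain} give
\begin{align*}
v(x_n)&\le v(\gamma_n(t))+t-t\beta(t)-2t^2\\
&\le R-\rho(\gamma_n(t))+(d_n+t)^2+t-t\beta(t)-2t^2\\
&\le R-\lambda d_n+2d_n^2 .
\end{align*}
The second line uses $\gamma_n(t)\in A$ and $d(x,\gamma_n(t))\le d_n+t$. The third uses \eqref{eq:beta} and $(d_n+t)^2\le2d_n^2+2t^2$. Together with \eqref{eq:vx}, this yields
\[
\frac{v(x)-v(x_n)}{d(x,x_n)}\ge\lambda-2d_n.
\]
Therefore $s[v](x)\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:upper}, the supremum over all admissible data is at most $\kappa(x)$. By Proposition~\ref{prop:lower}, each of the restricted suprema is at least $\kappa(x)$.
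\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $d_I$ is continuous and $\kappa\le1$. For admissible data, Lemma~\ref{lem:V} and Proposition~\ref{prop:upper} give $\ell=s_I[V]\le s[V]\le\ell$. So $V$ is a solution. This direction does not use completeness.

Conversely, let $X$ be eikonal. By Proposition~\ref{prop:cont}, $d_I$ is continuous. Let $(\Omega,\ell,g)$ be admissible and let $x\in\Omega$. By Remark~\ref{rem:local}, there is a ball $U=B_I(x,r)$ such that $(U,\ell,V|_{\partial U})$ is admissible, with value function $V|_{\overline U}$. These data have a solution $u$, and $|u-u(x)|\le r\sup\ell$ by Lemma~\ref{lem:curve}. Proposition~\ref{prop:rep} then gives $u=V$ on $U$. Hence $s[V](x)=\ell(x)$. Since the data were arbitrary, Theorem~\ref{thm:sharp} gives $\kappa\equiv1$.

The uniqueness statement is contained in Proposition~\ref{prop:rep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
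Necessity is immediate. For sufficiency, let $u$ solve \eqref{eq:K} with $K=\{z\}$ and $\ell\equiv1$. Lemma~\ref{lem:descent} gives $d_I(\cdot,z)\le u$. As $z$ is arbitrary, $d_I$ is continuous, and in particular $X$ is connected. By Proposition~\ref{prop:rep}, the solutions provided by the hypothesis are the corresponding value functions. The last part of Theorem~\ref{thm:sharp} gives $\kappa\equiv1$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Comparison with intrinsic solutions}\label{sec:comp}

The theory of \cite{LSZ,LW} applies to the length space $(X,d_I)$. In an eikonal space, its solutions are also pointwise solutions for the original distance, even when the right-hand side depends on the unknown.

\begin{corollary}\label{cor:HJ}
Let $X$ be a complete connected eikonal space, let $U\subset X$ be open, and let $H:U\times\R\to(0,\infty)$ be continuous. Then the equations $s[u]=H(\cdot,u)$ and $s_I[u]=H(\cdot,u)$ have the same continuous solutions on $U$.
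\end{corollary}

\begin{proof}
A solution of the first equation solves the second by Proposition~\ref{prop:rep}. A solution of the second is locally a value function by Remark~\ref{rem:local}. It therefore solves the first, by Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}.
\end{proof}

We use this to finish the classification. It was observed in \cite[Section~6]{STV} that the union of two parallel lines is eikonal. In a disconnected space, $\Omega$ may contain a whole component, and the equation on that component has no boundary condition. Solving it requires a ray that is almost minimizing, in the spirit of \cite{Ri}. Let $d_\ell(y,z)$ denote the infimum of $\int\ell\circ\gamma$ over the $1$-Lipschitz curves $\gamma$ from $y$ to $z$.

\begin{proposition}\label{prop:disc}
A disconnected complete metric space is eikonal if and only if each of its connected components $Y$ satisfies the following conditions.
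\begin{enumerate}
\item[(i)] $Y$ is open and has more than one point, $d_I$ is continuous on $Y$, and $\kappa\le1$ on $Y$.
\item[(ii)] For every $\ell\in\C_b(Y)$ with $\inf\ell>0$, there is a $1$-Lipschitz curve $\gamma:[0,\infty)\to Y$ such that
\[
\sup_{t\ge0}\left(\int_0^t\ell\circ\gamma-d_\ell(\gamma(0),\gamma(t))\right)<+\infty.
\]
\end{enumerate}
If $Y$ is locally compact and satisfies (i), then (ii) holds exactly when $Y$ is not compact.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cont} and its proof, we may assume that all components are open and have more than one point. Both \eqref{eq:E} and \eqref{CC} then split over the components. So the space is eikonal if and only if each $Y$ is eikonal and $s[u]=\ell$ has a continuous solution on all of $Y$ for every $\ell$ as in (ii). By Theorem~\ref{thm:main} and Corollary~\ref{cor:HJ}, it remains to show, under (i), that $s_I[u]=\ell$ is solvable on $Y$ if and only if a curve as in (ii) exists.

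Let $u$ be a solution. By Ekeland's principle, it is unbounded from below. By Lemma~\ref{lem:V}, on each nonempty set $\{u>a\}$ it is the value function with boundary value $a$. Starting from any point, we can thus concatenate curves so that the $k$-th one lowers $u$ by exactly $1$ and has cost at most $1+2^{-k}$. By Lemma~\ref{lem:curve}, $u$ is $1$-Lipschitz for $d_\ell$. So each piece lasts at least $1/\sup\ell$, and the expression in (ii) is at most $1$ at the junction times. That expression is nondecreasing in $t$, so it is bounded.

Conversely, given $\gamma$, put $c(t)=\int_0^t\ell\circ\gamma$ and consider the Busemann function
\[
u(y):=\inf_{t\ge0}\big(d_\ell(y,\gamma(t))-c(t)\big).
\]
It is finite and $1$-Lipschitz for $d_\ell$, so $s_I[u]\le\ell$. The expression under the infimum is nonincreasing in $t$, and $d_\ell(y,\gamma(t))\to\infty$. Given $\sigma>0$, we can therefore find $t$ and a $1$-Lipschitz curve $\nu$ from $y$ to $\gamma(t)$, of duration greater than $\sigma$ and cost at most $u(y)+c(t)+\sigma^2$. Then $u(y)-u(\nu(\sigma))\ge\int_0^\sigma\ell\circ\nu-\sigma^2$. Letting $\sigma\to0$ gives $s_I[u](y)\ge\ell(y)$.

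Finally, (ii) fails if $Y$ is compact, since $d_\ell$ is then bounded. If $Y$ is locally compact and not compact, then $(Y,d_\ell)$ is a complete, locally compact, noncompact length space. It contains a geodesic ray, by the Hopf--Rinow and Arzel\`a--Ascoli theorems \cite{BBI}. Parametrized by $d$-arc length, this ray satisfies (ii).
\end{proof}

\paragraph{Open questions:} The assumption $\inf\ell>0$ is used in the comparison principle, and we have not treated right-hand sides that vanish. It would also be interesting to know how regular the test data can be. The function $\ell$ is affine in Proposition~\ref{prop:Z}, whereas Proposition~\ref{prop:lower} only provides a continuous one.

\medskip\noindent\textbf{Question:} Does Corollary~\ref{cor:compact} remain true if only Lipschitz functions $\ell$ are tested?

\end{document}
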